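\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}\DeclareMathOperator{\Hess}{Hess}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Polyhedral models for linear series on Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any Mori dream space, and let $\sigma$ be a rational polyhedral cone in the interior of its movable cone. We construct a single rational polyhedral cone whose slices have the same volumes as the Okounkov bodies of all classes in $\sigma$. We also construct a single rational polyhedron whose slice over $D$ contains exactly $h^0(X,D)$ lattice points, for all but finitely many integral $D\in\sigma$. The main tool is a converse to Brunn's concavity theorem for polytopes.

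As an application, branching multiplicities, Kronecker coefficients and plethysm coefficients count, on such cones, the integral solutions of one system of linear inequalities.
\end{abstract}

\maketitle

\section*{Introduction}

Weight multiplicities and tensor product multiplicities count the lattice points in the slices of a polyhedral cone (\cite{Li}, \cite{BZ}). Okounkov (\cite{Ok}) showed that much more general multiplicities are asymptotically volumes of slices of a convex body. His construction was extended to linear series in \cite{KK} and \cite{LM}. It attaches to a flag on an $n$-dimensional projective variety $X$ a convex cone, the global Okounkov body, whose slice over a big class $D$ has volume $\vol(D)/n!$. Two things are lost in this generality: the cone need not be polyhedral, and the count is only asymptotic.

Lazarsfeld and Musta\c{t}\u{a} asked whether every Mori dream space has a flag with rational polyhedral global Okounkov body (\cite[Problem 7.1]{LM}). Since branching laws are governed by Mori dream spaces (\cite{Se}), this would give them polyhedral descriptions. Schmitz and Sepp\"anen treat Bott--Samelson varieties in \cite{SS1} and surfaces in \cite{SS2}. A single big divisor with finitely generated section ring is treated in \cite{AKL}. On the other hand, non-polyhedral bodies occur already on $\mathbb P^2\times\mathbb P^2$ (\cite{KLM1}). A general affirmative answer is stated in the preprint \cite{PU}, but see Remark \ref{R:PU}.

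In this paper we construct polyhedral cones without using flags. This works for every Mori dream space, and it also restores the exact count. We say that a cone $\sigma$ lies \emph{strictly inside} another cone if $\sigma\setminus\{0\}$ lies in its interior.

\begin{introthm}\label{T:A}
Let $X$ be a Mori dream space of dimension $n\ge2$. Identify $N^1(X)_\R$ with $\R^r$ by means of $\Q$-divisors $D_1,\dots,D_r$, and put $D(x)=\sum x_iD_i$. Let $\sigma$ be a rational polyhedral cone strictly inside the movable cone.
\begin{enumerate}
\item[(i)] There is a rational polyhedral cone $C\subseteq\sigma\times\R^n$ whose slice over each $x\in\sigma$ has volume $\vol(D(x))/n!$.
\item[(ii)] There are integer matrices $A,B$ and an integer vector $c$ such that
$$h^0(X,\lfloor D(x)\rfloor)=\#\{y\in\Z^d\mid Ay\le Bx+c\}$$
for all but finitely many $x\in\sigma\cap\Z^r$.
\end{enumerate}
The same holds for every projective variety of dimension $n\ge 2$ if the $D_i$ are Cartier and $\sigma$ lies strictly inside the nef cone.
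\end{introthm}

The cone $\sigma$ may meet any number of Mori chambers. Even for ample classes, the slices in (i) cannot in general be Minkowski-linear in $x$. This is possible for two classes (\cite{Sh}), but it fails for four classes on a surface (cf.\ \cite{Huh}).

The proof rests on a statement of convex geometry. The volume of the $n$-dimensional slices of a rational polytope is piecewise polynomial of degree at most $n$, and its $n$-th root is concave by Brunn's theorem. Conversely, a function with concave $n$-th root is the slice volume of a convex body of revolution (cf.\ \cite{KLM2} for the corresponding linear series). We show that in the nondegenerate case the body can be taken to be a polytope.

\begin{introthm}\label{T:B}
Let $n\ge2$, and let $Q\subseteq\R^k$ be a rational polytope. Let $f$ be a positive $C^2$-function near $Q$ which is given by rational polynomials of degree at most $n$ on the cells of a rational hyperplane arrangement. If the Hessian of $f^{1/n}$ is negative definite on $Q$, then there is a rational polytope $P\subseteq Q\times\R^n$ whose slice over each $x\in Q$ has volume $f(x)$.
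\end{introthm}

We now turn to representations. Let $U$ denote a maximal unipotent subgroup of the acting group. The graded pieces of the algebras
\begin{equation}\label{E:alg}
\bigoplus_\lambda V_\lambda^{U},\qquad \C[\C^a\otimes\C^b\otimes\C^c]^{U},\qquad \C[S^m\C^a]^{U}
\end{equation}
have as dimensions the branching multiplicities, the Kronecker coefficients and the plethysm coefficients, respectively. In the first case $V_\lambda$ runs through the irreducible modules of a simply connected semisimple group, and a connected reductive subgroup acts. Each of these algebras $R$ has a \emph{movable cone} $\Mov(R)$, defined in Section \ref{ss:mult}. We assume that the generic degree of growth $n$ of the multiplicities is at least two.

\begin{introcor}\label{C:C}
Let $R$ be one of the algebras \eqref{E:alg}, and let $\sigma$ be a rational polyhedral cone strictly inside $\Mov(R)$. There are $A,B,c$ such that
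$$\dim R_x=\#\{y\in\Z^d\mid Ay\le Bx+c\}$$
for all but finitely many lattice points $x\in\sigma$. The cone $\Mov(R)$ has full dimension for Kronecker coefficients with $a=b=c\ge3$ and for plethysms with $a,m\ge3$.
\end{introcor}

The general formulas that we know of are signed sums of such counts (\cite{CDW}). Stretched Kronecker and plethysm coefficients need not be Ehrhart functions (\cite{BOR}, \cite{KM}), so a constant term $c$ is to be expected. Following Mulmuley, Kahle and Micha\l ek ask in \cite{KM} whether such a term suffices for plethysms along a ray. They show that the polytopes may need to have dimension larger than the degree of growth, as ours do. Up to finitely many values, Corollary \ref{C:C} gives an affirmative answer for all rays of $\sigma$ at once.

The results have three limitations. The cone $C$ is not claimed to be an Okounkov body, so we do not settle \cite[Problem 7.1]{LM} itself. We do not reach the boundary of the movable cone or the classes outside it, where the Hessian can degenerate. Finally, we give no bound on the size of $A$.

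Section \ref{s:pre} fixes notation, and Section \ref{s:loc} decomposes splines into local pieces. Theorem \ref{T:B} is proved in Section \ref{s:main}. Section \ref{s:count} passes from volumes to lattice points, and Section \ref{s:appl} contains the applications. All varieties are defined over $\C$.

\section{Splines and quasi-polynomials}\label{s:pre}

Throughout, $n\ge2$. Polyhedra, triangulations, polynomials and linear forms are rational. We write $P_x$ for the slice of $P$ over $x$, and $t_+=\max(t,0)$.

A \emph{spline of degree $d$} is a continuous function which is a polynomial of degree at most $d$ on each cell of a locally finite hyperplane arrangement. Splines of degree one are called \emph{PL}. Given a triangulation with hat functions $h_v$, a continuous function which is polynomial of degree at most $d\ge 1$ on the simplices is uniquely a linear combination of the nonzero monomials of degree $d$ in the $h_v$. Each coefficient depends linearly on the restriction to one simplex. We call this the \emph{Bernstein expansion}.

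An affine form $a\cdot x+b\cdot y+c$ on $\R^k\times\R^m$, or its zero set, is \emph{oblique} if $b\ne0$. A spline is oblique if its hyperplanes can be chosen oblique. We put
$$I(\varphi)(x)=\int\varphi(x,y)\,dy.$$
If $g(x,t)$ is an oblique spline of degree $d$ and $t\in\R$, then its integral over $t$ between two affine functions of $x$ is a $C^1$-spline of degree $d+1$. Indeed, one may differentiate under the integral sign, and the result is continuous by dominated convergence.

Fix a compact set $K\subseteq\R^k$ and a rational number $c>0$. Put
$$\tau=\frac{c}{20n},\qquad Y=[3\tau,4\tau]^{n-1},\qquad J=[2\tau,8n\tau].$$
A linear form $\lambda=a\cdot x+b\cdot y$ on $\R^k\times\R^{n-1}$ is \emph{normalized} if $b\in[1,2]^{n-1}$ and $|a\cdot x|\le\tau$ on $K$.

\begin{lemma}\label{L:ridge}
a) Finitely many oblique linear forms become normalized after a linear change of $y$ and a rescaling of each form. The change can be chosen to move a given bounded set into $[-\tau/4,\tau/4]^{n-1}$.

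b) A normalized form $\lambda$ maps $K\times Y$ into $J$. For $t\in[\tau,9n\tau]$, the convex function $(t-\lambda)_+$ on $K\times\R^{n-1}_{\ge0}$ vanishes unless $y\in[0,c/2]^{n-1}$, and
$$I((t-\lambda)_+)=\frac{(t-a\cdot x)^n}{n!\,b_1\cdots b_{n-1}}.$$
\end{lemma}

\begin{proof}
For a), choose $y_0$ with $b\cdot y_0\neq0$ for all the forms, and scale them so that $b\cdot y_0=3/2$. Take a basis consisting of vectors close to $y_0$. Then multiply the basis by a large number and divide the forms by the same number. Part b) is a direct computation.
\end{proof}

A function on $\Z^r$ is a \emph{piecewise quasi-polynomial} if $\Z^r$ has a finite partition into sets, defined by linear inequalities and congruences, on each of which it is a polynomial. The Hilbert function of a finitely generated, positively $\Z^r$-graded algebra is of this kind, since it counts standard monomials (\cite{Wo}). The partition can be refined (\cite{Ito}) so that all its members have the form
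\begin{equation}\label{E:simple}
w+\N g_1+\dots+\N g_d,\qquad g_1,\dots,g_d\text{ linearly independent}.
\end{equation}

\section{Local decomposition of splines}\label{s:loc}

The Bernstein expansion cuts a spline into local pieces, but these are not $C^1$. We need $C^1$-pieces of the same degree.

Let $\mathcal A$ be a finite set of integral linear forms on $\R^k$ containing the coordinates. We call $\{a\cdot x\in\Z\}_{a\in\mathcal A}$ a \emph{lattice arrangement}. Let $S(\mathcal A)$ denote the $C^1$-splines of degree $n$ with respect to it, defined on open subsets of $\R^k$.

\begin{prop}\label{P:loc}
There are compactly supported $C^1$-splines $b_1,\dots,b_p$ of degree $n$ and a constant $C$, depending only on $\mathcal A$ and $n$, with the following property. For each $e\in S(\mathcal A)$, at all points of distance greater than $C$ from the complement of its domain,
$$e(x)=\sum_{i}\sum_{w\in\Z^k}c_{i,w}\,b_i(x-w),\qquad c_{i,w}\in\Q,\quad |c_{i,w}|\le C\sup_{|x-w|\le C}|e|.$$
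\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Each step below shrinks the domain by a bounded distance, which we do not mention again. Write $x=(x_1,x')$.

For a compactly supported spline $b(x')$ of degree $d\ge1$, define its \emph{cone} on the half-space $x_1\ge0$ by
$$\widehat b(x)=(1-x_1)^d\,b\Big(\frac{x'}{1-x_1}\Big)\ \text{ for }x_1<1,\qquad \widehat b(x)=0\ \text{ for }x_1\ge1.$$
This is a compactly supported spline of degree $d$. It is $C^1$ if $b$ is $C^1$ and $d\ge2$. For a compactly supported spline $h(x')$ of degree $n-1$, put
$$h^\sharp(x)=\int_0^{x_1}\widehat h(x+tv)\,dt,$$
where $v_1>0$ and $v$ is parallel to no wall of $\widehat h$. This is a compactly supported $C^1$-spline of degree $n$ on the half-space, and it vanishes for $x_1\ge1$. On $x_1=0$ it has value $0$ and normal derivative $h$.

Fix $j\in\Z$. By induction, $e(j,\cdot)$ is a combination of translates of finitely many $C^1$-splines. Replace these by their cones, based on $x_1=j$, to get a $C^1$-extension $E$ of $e(j,\cdot)$ to $x_1\ge j$. The function $\partial_1(e-E)(j,\cdot)$ is a spline of degree $n-1$ on a fixed periodic triangulation. Take its Bernstein expansion, replace each monomial $h$ by $h^\sharp$, and add the result to $E$. We use the same choices for all integral translates of a given $h$.

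The extension now has the same value and gradient as $e$ on $x_1=j$. Gluing gives a $C^1$-spline $T_je$, equal to $e$ for $x_1\le j$ and to zero for $x_1\ge j+1$. It lies in $S(\mathcal A')$ for a fixed $\mathcal A'$. Its value at a point is bounded by a constant times the supremum of $|e|$ on a ball of fixed radius. We have
$$e=\sum_j(T_je-T_{j-1}e),$$
and the $j$-th summand is supported in $|x_1-j|\le1$.

Apply the same procedure to each summand, with $x_2,\dots,x_k$ in turn. Each step enlarges supports by a bounded distance. We obtain $e=\sum_we_w$, where $e_w$ lies in a fixed $S(\mathcal A'')$, is supported in a ball of fixed radius about $w$, and satisfies the required bound. The functions $e_w(\cdot+w)$ lie in one finite-dimensional space. Let $b_1,\dots,b_p$ be a basis of it.
\end{proof}

\begin{lemma}\label{L:rep}
Every compactly supported $C^1$-spline $b$ of degree $n$ on $\R^k$ equals $I(\varphi)$ for a compactly supported oblique PL function $\varphi$ on $\R^k\times\R^{n-1}$.
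\end{lemma}

\begin{proof}
Let $\widehat b(t,x)$, $t\ge0$, be the cone of $b$, and triangulate the half-space compatibly. Choose $v$ such that $(1,v)$ is parallel to no wall near the support. Then
$$b(x)=-\frac12\int_\R(\partial_t\widehat b+\partial_v\widehat b)(|t|,x+|t|v)\,dt.$$
By the Bernstein expansion, the integrand is a combination of products $h_1\cdots h_{n-1}$ of nonnegative, compactly supported oblique PL functions of $(x,t)$. Compute the volume of the box $\prod[0,h_i]$ along lines parallel to $(1,\dots,1)$. With $u_{n-1}=0$, this gives
$$h_1\cdots h_{n-1}=\int_{\R^{n-2}}\Big(\min_i(h_i-u_i)+\min_iu_i\Big)_+du_1\cdots du_{n-2}.$$
The last integrand is PL with compact support. Each of its walls either is a wall of some $h_i$ or has an equation involving $u$. Hence it is oblique with respect to $y=(t,u)$.
\end{proof}

\section{Polytopes with prescribed slice volumes}\label{s:main}

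We prove Theorem \ref{T:B} in a more precise form. Write $y=(y',y_n)\in\R^n$.

\begin{thm}\label{T:main}
Let $Q$ and $f$ be as in Theorem \ref{T:B}, and let $c>0$ be rational with $2c\sqrt n\le\min_Qf^{1/n}$. There are a polytope $P'$ with
$$Q\times[0,c]^n\subseteq P'\subseteq Q\times\R^n_{\ge0}$$
and a convex PL function $s$ on $Q\times\R^{n-1}_{\ge0}$, with $0\le s\le c/3$ and vanishing unless $y'\in[0,c/2]^{n-1}$, such that $\vol(P'_x)-I(s)(x)=f(x)$ on $Q$.
\end{thm}

Theorem \ref{T:B} follows with $P=P'\cap\{y_n\ge s\}$.

A general polyhedral approximation of mesh $\delta$ to a smooth convex body changes the slice volumes by an amount of order $\delta^2$. We choose one for which the error is an arbitrarily small multiple of $\delta^2$. As in Nash's corrugations (\cite{Na}), we write a quadratic form as a sum of squares and let each square produce a rapid oscillation. The remaining error is then removed exactly by cutting off one corner.

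\begin{proof}
Choose polytopes $Q\subseteq Q''\subseteq Q'$, each in the interior of the next, such that the hypotheses on $f$ hold on $Q'$. Let $\Delta=\{u\in\R^n_{\ge0}\mid\sum u_i=1\}$, with coordinates $u_1,\dots,u_{n-1}$, and let $\omega\le 1$ be the volume of an orthant of the unit ball. For $z=(x,u)\in Q'\times\Delta$ put
\begin{equation}\label{E:model}
\rho=(f/\omega)^{1/n},\qquad \Psi(z)=\Big(x,\rho(x)\frac u{|u|}\Big),\qquad F(x,y)=|y|-\rho(x).
\end{equation}
Let $q_z$ be the pullback of $\Hess F$ by $d\Psi_z$. The form $\Hess F$ is positive semidefinite, and its kernel is the radial direction $(0,y)$. Hence $q_z$ is positive definite. In what follows $\delta$ is the reciprocal of a large integer.

\smallskip\noindent\emph{Step 1: the mesh.}
By compactness there are finitely many integral linear forms $\ell_j$ in $z$ such that all $q_z$ lie in the interior of the cone spanned by the $\ell_j^2$. We include $u_1,\dots,u_{n-1}$ and their sum among them. Let $\T$ be the barycentric subdivision of the arrangement $\{\ell_j\in\Z\}$.

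Apply to $\T$ and to the $\ell_j$ a small general rational shear $(x,u)\mapsto(x+Mu,u)$. The condition on the $q_z$ persists, and now all walls of $\T$ and all $\ell_j$ are oblique. The set $\R^k\times\Delta$ is a union of simplices of $\delta\T$.

There is a periodic function $\theta$, affine on the simplices of $\T$, which is strictly concave across each wall not contained in the arrangement. To obtain it, star the cells in order of decreasing dimension, and add up the corresponding tent functions with rapidly decreasing positive coefficients.

Choose a lattice arrangement $\mathcal A$ on $\R^k$ containing the walls of all functions $f(\delta\,\cdot)$, and all hyperplanes spanned by projections of vertices of a simplex of $\T$.

\smallskip\noindent\emph{Step 2: the corner.}
Proposition \ref{P:loc} and Lemma \ref{L:rep} give oblique PL functions $\varphi_i$ with $b_i=I(\varphi_i)$. Let $\mathcal L$ be the finite set of linear parts of the equations of their walls. A linear change of $y'$ only multiplies $I(\varphi_i)$ by a constant. By Lemma \ref{L:ridge} we may therefore assume that all $\lambda\in\mathcal L$ are normalized for $K=Q$. Choose a rational $\zeta>0$ such that all integral translates of the $\varphi_i$ have their walls among the hyperplanes $\lambda\in\zeta\Z$.

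Fix distinct rational points $t_0,\dots,t_n\in J$. Let $\mu_\delta$ be the sum of masses $\delta$ at the points of $J\cap\delta\zeta\Z$ and of masses $w_i(\delta)$ at the $t_i$. Choose the $w_i(\delta)$ so that $\mu_\delta$ has the same moments of order at most $n$ as the measure $\zeta^{-1}dt|_J$ plus unit masses at the $t_i$. This is a Vandermonde system, and $w_i(\delta)\to1$. So for small $\delta$ the function
$$R_\delta=\sum_{\lambda\in\mathcal L}\int(t-\lambda)_+\,d\mu_\delta(t)$$
is convex, PL and uniformly bounded on $Q\times\R^{n-1}_{\ge0}$. Its slope in $\lambda$ jumps by at least $\delta$ across each hyperplane $\lambda=t$ with $t\in J\cap\delta\zeta\Z$. By Lemma \ref{L:ridge}, $I(R_\delta)$ is a polynomial $p$ of degree at most $n$ which does not depend on $\delta$.

Fix a small rational $\eta>0$ with $\eta R_\delta\le c/4$, and put $\tilde f=f+\eta p$. From now on $\rho,\Psi,F$ and $q_z$ are formed as in \eqref{E:model} from $\tilde f$. If $\eta$ is small, the $q_z$ still lie in the interior of the cone from Step 1. A partition of unity gives continuous functions $c_j>0$ with $q_z=\sum c_j(z)\ell_j^2$.

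\smallskip\noindent\emph{Step 3: the polytope $P'$.}
Let $\beta$ be the $1$-periodic function which equals $t^2-t+1/6$ on $[0,1]$. It has mean zero. The function $\beta(t)-t^2$ is PL, and its slope drops by $2$ at each integer. For a small $\varepsilon>0$, to be fixed in Step 5, put
$$\gamma_z(w)=\frac12\sum_jc_j(z)\,\beta(\ell_j(w))+\varepsilon\theta(w).$$
Then, uniformly in $z$,
\begin{equation}\label{E:concave}
\gamma_z-\tfrac12q_z\ \text{ is affine on the simplices of $\T$ and strictly concave across all walls.}
\end{equation}
All estimates below are uniform in $z$ as $\delta\to0$, with $\varepsilon$ fixed.

For a vertex $z=(x,u)$ of $\delta\T$ in $Q'\times\Delta$ put $\Psi_\delta(z)=(x,r_zu)$, where $r_z>0$ is rational and
$$F(\Psi_\delta(z))=\delta^2\gamma_z(z/\delta)+o(\delta^2).$$
Extend $\Psi_\delta$ affinely over the simplices, and write $\Psi_\delta(x,u)=(x,\psi_\delta(x,u))$. Then $\Psi_\delta\to\Psi$ in the Lipschitz norm on $Q''\times\Delta$. Thus $\psi_\delta(x,\cdot)$, followed by radial projection to $\Delta$, is a face-preserving map which is Lipschitz close to the identity. It is therefore a homeomorphism of $\Delta$. Put
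$$P''=\{(x,t\psi_\delta(x,u))\mid x\in Q'',\ u\in\Delta,\ 0\le t\le1\}.$$

We claim that $P''$ is convex. Let $S,S'$ be adjacent simplices of $\delta\T$, and let $z_0$ be a common vertex. For each vertex $z$ of $S\cup S'$, Taylor's formula gives
\begin{align*}
\Psi_\delta(z)-\Psi(z_0)&=d\Psi_{z_0}(z-z_0)+O(\delta^2),\\
dF_{\Psi(z_0)}\big(\Psi_\delta(z)-\Psi(z_0)\big)&=\delta^2\gamma_{z_0}(z/\delta)-\tfrac12q_{z_0}(z-z_0)+o(\delta^2).
\end{align*}
Rescale the tangential directions by $\delta^{-1}$ and the outward radial direction by $\delta^{-2}$. By \eqref{E:concave}, the vertices of $\Psi_\delta(S\cup S')$ then lie within $o(1)$ of the vertices of the graph of a PL function with a strictly concave fold. Hence $P''$ has dihedral angle less than $\pi$ along $\Psi_\delta(S\cap S')$. Its other boundary faces of codimension two lie in the boundary of the convex set $Q''\times\R^n_{\ge0}$, which contains $P''$. A polyhedral region with connected interior which is locally convex along all faces of codimension two is convex. This proves the claim.

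Let $P'$ be the part of $P''$ over $Q$. It contains $Q\times[0,c]^n$ for small $\delta$, since $\rho\ge2c\sqrt n$ on $Q$.

\smallskip\noindent\emph{Step 4: the error.}
Put $e(x)=\vol(P''_x)-\tilde f(x)$ on the interior of $Q''$. We first show that $e(\delta\,\cdot)\in S(\mathcal A)$. We have
$$\vol(P''_x)=\frac1n\sum_S\int_{S_x}|\det(\psi_\delta,\partial_{u_1}\psi_\delta,\dots,\partial_{u_{n-1}}\psi_\delta)|\,du.$$
The integrand is affine on each simplex $S$, so $e(\delta\,\cdot)$ is polynomial of degree at most $n$ on the cells of $\mathcal A$. The gradient of $\vol(P''_x)$ is a linear combination, with constant coefficients, of the areas of the facets $\Psi_\delta(S)_x$. These areas are constant multiples of the $\vol(S_x)$, which are continuous in $x$ because all facets of $S$ are oblique. Hence $e$ is $C^1$.

Next we estimate $e$. If $z$ has barycentric coordinates $\alpha_i$ in a simplex with vertices $z_i$, then
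\begin{align*}
F(\Psi_\delta(z))&=\sum_i\alpha_i\Big(F(\Psi_\delta(z_i))-\tfrac12q_z(z_i-z)\Big)+o(\delta^2)\\
&=\delta^2\gamma_z(z/\delta)+o(\delta^2),
\end{align*}
by Taylor's formula and \eqref{E:concave}. Let $j_\delta$ be the Jacobian of the map $u\mapsto\psi_\delta/|\psi_\delta|$ to the unit sphere. It converges uniformly to the Jacobian $j$ of $u\mapsto u/|u|$. In polar coordinates,
$$e(x)=\frac1n\int_\Delta(|\psi_\delta|^n-\rho^n)\,j_\delta\,du=\delta^2\rho(x)^{n-1}\int_\Delta\gamma_z(z/\delta)\,j(u)\,du+o(\delta^2).$$
Each $\ell_j$ is oblique and $\beta$ has mean zero. By the Riemann--Lebesgue lemma the terms of the last integral containing $\beta$ tend to zero. They do so uniformly in $x$, since the $c_j$ are uniformly continuous. Thus $|e|\le C_1\varepsilon\delta^2$ for small $\delta$. Here and below, the constants $C_i$ depend on neither $\varepsilon$ nor $\delta$.

\smallskip\noindent\emph{Step 5: the correction.}
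By Proposition \ref{P:loc}, for small $\delta$ we have on $Q$
$$e(x)=\sum_{i,w}c_{i,w}\,I(\varphi_i)(x/\delta-w),\qquad|c_{i,w}|\le C_2\varepsilon\delta^2.$$
Let $\mathcal M$ be the set of $m\in\Z^{n-1}$ for which all $\varphi_i(\cdot,y'/\delta-m)$ are supported in $y'\in Y$. Then $\delta^{n-1}\#\mathcal M\to\vol(Y)$. The PL function
$$\varphi(x,y')=\frac1{\delta^{n-1}\#\mathcal M}\sum_{m\in\mathcal M}\sum_{i,w}c_{i,w}\,\varphi_i(x/\delta-w,\,y'/\delta-m)$$
satisfies $I(\varphi)=e$ on $Q$. Boundedly many summands are nonzero near any point. Hence $\varphi=O(\delta^2)$, and its slopes jump by at most $C_3\varepsilon\delta$. Over $Q$, all these jumps lie on hyperplanes $\lambda=t$ with $\lambda\in\mathcal L$ and $t\in J\cap\delta\zeta\Z$.

Now fix $\varepsilon$ with $C_3\varepsilon<\eta$, and take $\delta$ small. Then $s=\eta R_\delta+\varphi$ is convex on $Q\times\R^{n-1}_{\ge0}$, and $s\le c/3$. It vanishes unless $y'\in[0,c/2]^{n-1}$, so it is nonnegative by convexity. Finally,
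$$\vol(P'_x)-I(s)=(f+\eta p+e)-(\eta p+e)=f.\qedhere$$
\end{proof}

\section{From volumes to lattice points}\label{s:count}

\begin{thm}\label{T:count}
Let $\sigma\subseteq\R^r$ be a pointed polyhedral cone, and let $H:\Z^r\to\Z$ be a piecewise quasi-polynomial. Assume that on a conical neighbourhood of $\sigma\setminus\{0\}$ the following hold.
\begin{enumerate}
\item[(a)] $H=f+f_1+O(|x|^{n-2})$. Here $f$ is a positive homogeneous $C^2$-spline of degree $n$. On each class modulo some integer, $f_1$ is a homogeneous spline of degree $n-1$.
\item[(b)] $\Hess f$ has signature $(1,r-1)$.
\item[(c)] There is a vector $w\in\Z^r$ with $\partial_w^2f>0$.
\end{enumerate}
Then there is a polyhedral cone $C_0\subseteq\sigma\times\R^n$ with slice volumes $f$. Moreover, there is a polyhedron $\Pi\subseteq\R^r\times\R^d$ such that $H(x)=\#(\Pi_x\cap\Z^d)$ for all but finitely many $x\in\sigma\cap\Z^r$.
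\end{thm}

We need two lemmas. The first is a discrete analogue of Lemma \ref{L:rep}. An \emph{oblique step function} is an integer-valued function of $(x,y)\in\Z^r\times\Z^{n-1}$ which depends only on the class of $(x,y)$ modulo some integer and on the signs of finitely many oblique affine forms. We also require it to vanish unless $|y|\le C(|x|+1)$, for some constant $C$. Such a function is bounded.

\begin{lemma}\label{L:step}
Let $E$ be an integer-valued piecewise quasi-polynomial on a pointed polyhedral cone. Assume that $E=E_1+O(|x|^{n-2})$, where on each class modulo some integer $E_1$ is a homogeneous spline of degree $n-1$. Then $E(x)=\sum_y\varphi(x,y)$ for an oblique step function $\varphi$ over this cone.
\end{lemma}

\begin{proof}
We may treat each class separately. The Bernstein expansion on a simplicial fan writes $E_1$ as a signed sum of products $h_1\cdots h_{n-1}$ of nonnegative homogeneous PL functions. The number of integral $y$ with $0\le y_i<h_i(x)$ is a piecewise quasi-polynomial, equal to $h_1\cdots h_{n-1}+O(|x|^{n-2})$. A PL function on a convex cone is a maximum of minima of its linear pieces. Hence the indicator function of these conditions is an oblique step function. After subtracting such counts, we may assume that $E_1=0$.

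On each set \eqref{E:simple} of a suitable partition, $E$ is now an integer-valued polynomial of degree at most $n-2$ in the coordinates $t_1,\dots,t_d$. So it is an integral combination of products $\prod\binom{t_i}{\alpha_i}$ with $\sum\alpha_i\le n-2$. Such a product counts the integral solutions of
$$0\le y_{i,1}<\dots<y_{i,\alpha_i}<t_i\qquad(1\le i\le d).$$
This uses at most $n-2$ coordinates of $y$. We require the others, among them $y_{n-1}$, to vanish. Add $y_{n-1}$ to every affine form which does not already involve it, including those which define the set \eqref{E:simple}. This makes all forms oblique and does not change the solutions.
\end{proof}

The second lemma is a bijective version of a standard device of integer programming (cf.\ \cite{JL}).

\begin{lemma}\label{L:encode}
Let $C_0\subseteq\R^N$ be a pointed polyhedral cone of full dimension, and let $D\geq1$ be an integer. Let $M_1,\dots,M_p\subseteq\Z^N$ be contained in a translate of $C_0$ and stable under addition of $C_0\cap D\Z^N$. Then there is a polyhedron in some $\R^N\times\R^q$ which has exactly $\#\{i\mid z\in M_i\}$ integral points over each $z\in\Z^N$.
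\end{lemma}

\begin{proof}
After splitting, each $M_i$ lies in one class modulo $D$. It is finitely generated over the noetherian monoid $C_0\cap D\Z^N$. Hence it is the intersection of this class with a finite union $\bigcup_j(w_j+C_0)$. Write $C_0=\{a_l\ge0\text{ for all }l\}$ with integral forms $a_l$. Split again modulo a multiple $D_1$ of $D$ which exceeds all $|a_l(w_j-w_{j'})|$.

Each new piece has the form $w+D_1M'$. Here $M'$ is the set of integral points of a finite union of polyhedra $P_j=\{a_l\ge b_{lj}\text{ for all }l\}$, and $b_{lj}\in\{b_l,b_l+1\}$ for certain integers $b_l$. The $P_j$ have the same recession cone, so their convex hull $P$ is a polyhedron.

We claim that $P\cap\Z^N=M'$. Write $m\in P\cap\Z^N$ as a convex combination of points of the $P_j$, and take an index $j$ with positive coefficient. If $a_l(m)=b_l$, then $b_{lj}=b_l$. Otherwise $a_l(m)\ge b_l+1\ge b_{lj}$. So $m\in P_j$, as claimed.

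Number the pieces as $w^{(i)}+D_1(P^{(i)}\cap\Z^N)$, and let $e_i$ be the unit vectors. The polyhedra $\{(w^{(i)}+D_1m,\,m,\,e_i)\mid m\in P^{(i)}\}$ have a common recession cone. Their convex hull has the required property, because the last component of each of its integral points is one of the $e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
We may enlarge $\sigma$ slightly and assume that it has full dimension. Let $\sigma$ lie strictly inside a pointed polyhedral cone $\sigma_1$ near which the hypotheses hold. Let $\ell$ be an integral form which is positive on $\sigma_1\setminus\{0\}$, and put $K=\sigma_1\cap\{\ell=1\}$. Fix a rational $c>0$ with $2c\sqrt n\le\min_K(f/2)^{1/n}$.

\smallskip\noindent\emph{Step 1: the lower order terms.}
Choose $m$ such that $f$ is integral on $m\Z^r$. By (a), Lemma \ref{L:step} applies on $\sigma_1$ to the $r+1$ functions
\begin{equation}\label{E:diff}
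H(x+e_i)-H(x)\quad(1\le i\le r),\qquad (H-f)\cdot 1_{m\Z^r}.
\end{equation}
Let $\lambda_j$ be the linear parts of the forms in the resulting step functions. Normalize them by Lemma \ref{L:ridge}. This replaces $\Z^{n-1}$ by a rational lattice $\Gamma'$, and we may assume that the supports satisfy $|y'|_\infty\le\tau\ell(x)/4+O(1)$. Let $y_*$ be the centre of $Y$, and put
$$m_j(x,y')=\lambda_j(x,\,y'-\ell(x)y_*).$$

\smallskip\noindent\emph{Step 2: an extra parameter.}
For a new variable $T$ put
\begin{align*}
F(x,T)&=f(x)+\tfrac12\big(f(x+Tw)-f(x-Tw)\big),\\
g(x,T,y')&=\eta\Big(9n\tau\ell(x)-\sum_{i<n} y_i\Big)_++\eta\sum_j\big((T-m_j)_++(-T-m_j)_+\big).
\end{align*}
At $T=0$, the Hessian of $F$ is the quadratic form
$$(h,t)\longmapsto\Hess f(h+tw)-t^2\,\partial_w^2f.$$
By (b) and (c) it has signature $(1,r)$. By Lemma \ref{L:ridge}, $I(g)$ is $\eta$ times a homogeneous polynomial of degree $n$ as long as $|T|\le\tau\ell(x)$.

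Choose rational $\eta,\varepsilon>0$ small. On the cone $\tilde\sigma=\{x\in\sigma_1,\ |T|\le\varepsilon\ell(x)\}$ we then have $g\le c\ell/3$ and $F\ge f/2$, and the Hessian of $F+I(g)$ has signature $(1,r)$. By Euler's identity, this signature means that the $n$-th root of $F+I(g)$ has negative definite Hessian on the slice $\ell=1$.

Apply Theorem \ref{T:main} to $F+I(g)$ on this slice, and homogenize. We get a polyhedral cone $C'\subseteq\tilde\sigma\times\R^n$ and a sublinear function $s$ such that
$$C=C'\cap\{y_n\ge s+g\}$$
has slice volumes $F(x,T)$. Let $C_0$ be the part of $C$ with $T=0$ and $x\in\sigma$. Its slice volumes are $f$.

\smallskip\noindent\emph{Step 3: counting the main term.}
Put $\Gamma=\Gamma'\times\Z$. Describe $C$ over $\tilde\sigma$ by inequalities $b(y)\le a(x,T)$, with $b\neq0$ integral on $\Gamma$ and $a$ integral. Let $D$ be a positive integer, and let $(x,T)\in\tilde\sigma\cap D\Z^{r+1}$. The function
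$$v\longmapsto\#\big(C_{x,T}\cap(v+D\Gamma)\big)$$
on the torus $\R^n/D\Gamma$ is constant on the open cells of the arrangement $\{b(v)\in D\Z\}$. Its mean is $F(x,T)/(D^n\det\Gamma)$. The relative volumes of the cells are rational and independent of $D$.

For sufficiently divisible $D$, we can therefore distribute a set $V$ of $\frac12D^n\det\Gamma$ rational points among the open cells in proportion to their volumes. Since $F(x,T)+F(x,-T)=2f(x)$, we obtain
\begin{equation}\label{E:quad}
\sum_{\pm}\sum_{v\in V}\#\big(C_{x,\pm T}\cap(v+D\Gamma)\big)=f(x).
\end{equation}
Choose a rational point $v_0$ with all $b(v_0)\notin\Z$. For large $D$, each cell receives more than $D^{n-1}$ points. So we may assume that $V$ contains the $D^{n-1}$ points $v_0+(\gamma,0)$, $\gamma\in\Gamma'/D\Gamma'$. We call these \emph{special}.

\smallskip\noindent\emph{Step 4: moving the floor.}
Let $D'$ be a multiple of $D$ and $m$ with $D'y_*\in\Gamma'$. Write $x=x_0+x'$, where $x'\in D'\Z^r$ and $x_0$ runs through a finite set of representatives. The function $H(x_0+x')-f(x')$ is a signed sum of translates of the functions \eqref{E:diff}. Form the same sum of their step functions, and shift $y'$ by $v_0'+\ell(x')y_*$. For large $x\in\sigma$ this gives
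\begin{equation}\label{E:load}
H(x)-f(x')=\sum_{y'\in v_0'+\Gamma'}\varphi_{x_0}(x',y').
\end{equation}
The function $\varphi_{x_0}$ is bounded and supported in $y'\in\ell(x')Y$. It depends only on congruences and on the position of each $m_j(x',y')$ relative to finitely many thresholds. Fix $T\in D'\Z$ so large that all thresholds lie in $[-T/2,T/2]$ and
\begin{equation}\label{E:T}
\eta T/2\ge2D\max|\varphi_{x_0}|\quad\text{for all }x_0.
\end{equation}

For each $x_0$, each sign and each $v\in V$, let $M$ be the set of points $(x,y)$ with
\begin{gather*}
x=x_0+x'\in\sigma,\qquad x'\in D'\Z^r,\qquad\ell(x')\ge R,\qquad y\in v+D\Gamma,\\
(x',\pm T,y)\in C',\qquad y_n\ge(s+g)(x',\pm T,y')-D\varphi(x',y').
\end{gather*}
Here $\varphi=\varphi_{x_0}$ if the sign is $+$ and $v$ is special, and $\varphi=0$ otherwise. On $\ell(x')Y$ we have $\eta\tau\ell\le s+g\le2c\ell/3$. So for large $R$ the moved floor stays inside the cube $[0,c\ell(x')]^n$, which lies in the slice of $C'$. Moving the floor therefore changes the number of points over $y'$ by exactly $\varphi(x',y')$. By \eqref{E:quad} and \eqref{E:load}, the sets $M$ together have $H(x)$ points over each large $x\in\sigma\cap\Z^r$.

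\smallskip\noindent\emph{Step 5: stability.}
Each $M$ lies in a translate of $C_0$. After rescaling $y$, Lemma \ref{L:encode} finishes the proof if $M$ is stable under $C_0\cap D''\Z^{r+n}$ for sufficiently divisible $D''$.

Let $z=(x',\pm T,y')$ come from a point of $M$, and let $\xi$, with $T$-coordinate zero, come from a point of $C_0\cap D''\Z^{r+n}$. Adding $\xi$ preserves all congruences, and each $m_j(\xi)$ is zero or has absolute value at least $T$. Since $C'$ is a convex cone and $s$ is sublinear, it suffices to prove that
\begin{equation}\label{E:slack}
g(z)+g(\xi)-g(z+\xi)\ge D\big(\varphi(z)-\varphi(z+\xi)\big).
\end{equation}
Each summand of $g$ is sublinear, so this is clear if $\varphi(z)=\varphi(z+\xi)$.

Otherwise, for some $j$ the interval between $m_j(z)$ and $m_j(z+\xi)$ has length at least $T$ and meets $[-T/2,T/2]$. It then meets $[-T,T]$ in an interval of length at least $T/2$. The function $t\mapsto(T-t)_++(-T-t)_+$ has slope $-1$ on $[-T,T]$, and slopes $-2$ and $0$ outside. Hence the $j$-th summand of $g$ contributes at least $\eta T/2$ to the left hand side of \eqref{E:slack}. Now \eqref{E:slack} follows from \eqref{E:T}.
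\end{proof}

\section{Polyhedral models on Mori dream spaces}\label{s:appl}

\subsection{Linear series}

We use the following facts from \cite{HK}. The movable cone of a Mori dream space $X$ is the union of the rational polyhedral cones $\Nef(X_i)$ of finitely many small $\Q$-factorial modifications $X_i$. Nef $\Q$-divisors on $X_i$ are semiample. The ring $\bigoplus_xH^0(X,\lfloor D(x)\rfloor)$ is finitely generated.

\begin{proof}[Proof of Theorem \ref{T:A}]
We verify the hypotheses of Theorem \ref{T:count} for $H(x)=h^0(X,\lfloor D(x)\rfloor)$ and $f(x)=\vol(D(x))/n!$. On $\Nef(X_i)$, the function $n!f$ is the top self-intersection on $X_i$.

Let $P\in\Nef(X_i)$ be a real class in the interior of $\Mov(X)$. It is the pullback of an ample class under a birational contraction $\pi:X_i\to Z$. A nearby rational class $P'$ in the same face defines the same contraction. If $\pi$ contracted a divisor $E$, then $P'+\epsilon E$ would not be movable. Hence $\pi$ is small. In particular it is an isomorphism outside a subset of codimension at least three in $Z$.

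\smallskip\noindent\emph{The function $f$ is $C^2$.}
Suppose that $P$ is rational and also lies in $\Nef(X_j)$. Then $X_i$ and $X_j$ contract to the same $Z$. A general complete intersection surface in $Z$ avoids the images of both exceptional loci. Hence the bilinear forms $(A,B)\mapsto P^{n-2}AB$ on $X_i$ and $X_j$ agree. So the two polynomials have the same $2$-jet at $P$. By density this also holds at the irrational common points.

\smallskip\noindent\emph{Condition (a).}
Let $f_1(x)$ be the derivative of $f$ at $x$ in the direction of the class $-\{D(x)\}-K_X/2$, where braces denote the fractional part. This direction depends only on a congruence class of $x$.

Let $g$ be an integral point in the interior of $\Mov(X)$ such that $D(g)$ is integral and is the pullback of an ample Cartier divisor $A$ on $Z$. For $w\in\Z^r$ put $W=\pi_*\lfloor D(w)\rfloor$. Since $\pi$ is small, Riemann--Roch on the normal variety $Z$ gives
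\begin{align*}
H(w+tg)=h^0(Z,W+tA)&=\frac{A^n}{n!}t^n+\frac{(W-K_Z/2)A^{n-1}}{(n-1)!}t^{n-1}+O(t^{n-2})\\
&=(f+f_1)(w+tg)+O(t^{n-2}).
\end{align*}
On a polyhedral cone strictly inside $\Mov(X)$, the function $H-f-f_1$ is a piecewise quasi-polynomial. By the above estimate it has degree at most $n-2$ on each set \eqref{E:simple} on which it is a polynomial. This proves (a).

\smallskip\noindent\emph{Condition (b).}
By the Hodge index theorem, the form $P^{n-2}AB$ on $X_i$ has exactly one positive eigenvalue. Let $A$ lie in its kernel, and let $L$ be very ample on $X_i$. We claim that on every general complete intersection $S$ of members of $|L|$, of dimension $d\ge2$,
$$A\,P^{d-1}\cdot S=A^2P^{d-2}\cdot S=0.$$
This holds for $d=n$. Assume it for some $d\ge3$, and let $M$ be a prime divisor on $S$. The Hodge index theorem on a resolution of $S$ gives $AP^{d-2}\cdot M=0$. The exceptional locus of $\pi$ has codimension at least two in $S$, so $P^{d-1}\cdot M>0$. The Hodge index theorem on $M$ now gives $A^2P^{d-3}\cdot M\le0$.

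As $P|_S$ is big, it is numerically equivalent to $\epsilon S'$ plus an effective divisor, where $S'$ is the next hyperplane section. Since $A^2P^{d-2}\cdot S=0$, it follows that $A^2P^{d-3}\cdot S'=0$. This proves the claim.

For $d=2$ the claim shows that $A|_S\equiv0$. Thus $AL^{n-1}=A^2L^{n-2}=0$, and so $A\equiv0$.

\smallskip\noindent\emph{Condition (c).}
Let $w$ be any integral point in the interior of $\Mov(X)$. On $X_i$ we can write $D(w)\equiv\epsilon L+B$ with $\epsilon>0$ and $B$ movable. Then $D(w)^2P^{n-2}\ge\epsilon^2L^2P^{n-2}>0$.

\smallskip
Finally, let $X$ be any projective variety, and let $\sigma$ lie strictly inside its nef cone. Take for $H$ the polynomial $\chi(X,D(x))$. Condition (a) is clear, and (b) and (c) follow as above. By Fujita's vanishing theorem, $H(x)=h^0(X,D(x))$ for all but finitely many $x\in\sigma\cap\Z^r$.
\end{proof}

\begin{rem}\label{R:PU}
For Mori dream spaces, part (i) would follow from \cite[Corollary 4.7]{PU}. The proof given there identifies the Okounkov body of a divisor on $X$ with a coordinate projection of its polytope on an ambient toric variety. This identification does not hold in general. For a general hypersurface of degree $d>1$ in $\mathbb P^{n+1}$, $n\geq3$, the projected simplex has volume $1/n!$, while the Okounkov body has volume $d/n!$. We have therefore not used that result.
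\end{rem}

\subsection{Multiplicities}\label{ss:mult}

Each algebra $R$ in \eqref{E:alg} is finitely generated. It is also factorial, being the ring of invariants of a unipotent group in a factorial ring. We grade it by the lattice $\Lambda\cong\Z^r$ generated by its weights. Then $R_0=\C$, the weight cone is pointed, and $n=\dim R-r$. Let $t_1,\dots,t_m$ be pairwise non-associated homogeneous prime generators, and put
$$\Mov(R)=\bigcap_i\operatorname{cone}(\deg t_j\mid j\ne i).$$

\begin{proof}[Proof of the counting formula in Corollary \ref{C:C}]
We may assume that $\Mov(R)$ has nonempty interior. The $\deg t_j$ with $j\ne i$ then generate a sublattice $\Lambda_i$ of finite index $k_i$. Let $R'$ be the Veronese subalgebra for $\Lambda'=\bigcap\Lambda_i$. It is generated by the $t_i^{k_i}$, and the degrees of any $m-1$ of these generate $\Lambda'$. Every homogeneous prime of $R$ not associated to any $t_i$ lies in $R'$. Hence $R'$ is factorial, and the $t_i^{k_i}$ are prime in it.

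A graded ring with these properties is the Cox ring of a $\Q$-factorial projective variety $X$ of dimension $n$, with class group $\Lambda'$ and movable cone $\Mov(R)$ (\cite[Sections 3.2 and 3.3]{ADHL}). Let $E_i$ be the divisor of $t_i^{k_i}$. Write $x=\sum a_i(x)\deg t_i$ with integral linear forms $a_i$, and put $D(x)=\sum a_i(x)E_i/k_i$. Multiplication by $\prod t_i^{\,a_i(x)\bmod k_i}$ identifies $H^0(X,\lfloor D(x)\rfloor)$ with $R_x$. So Theorem \ref{T:A} applies.
\end{proof}

It remains to exhibit interior points of the movable cone.

\begin{prop}
Let $V$ be a module for a connected semisimple group $G$, with finite generic stabilizer and $\dim V\ge\dim G+2$. Grade $R=\C[V]^U$ by degree $d$ and highest weight $\lambda$. There is an $\epsilon>0$ such that $\Mov(R)$ contains all $(d,\lambda)$ with $\lambda$ strictly dominant and $|\lambda|<\epsilon d$.
\end{prop}

\begin{proof}
Since the generic stabilizer is finite, the stable points are dense in $V$ (\cite{Po}). Their normalized Hilbert--Mumford weights are bounded away from zero, as $V$ has finitely many weights. Hence there is an $\epsilon>0$ with the following property for all rational $x=(d,\lambda)$ as in the statement: if $v$ is stable, then every point of $\{[v]\}\times G/B$ is stable for the polarization $x$ of $\mathbb P(V)\times G/B$. So some element of $R$, of degree a positive multiple of $x$, does not vanish at $v$.

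For each generator $t=t_i$ we need an element of degree a positive multiple of $x$ which is not divisible by $t$. If $t$ vanishes at a stable point, we have just found one.

Otherwise the zero set of $t$ is a union of components of the non-stable locus, and so $t$ is $G$-invariant. Since $\dim\C[V]^G\ge2$, there is an invariant $t'$, not divisible by $t$, which has the same degree as some power $t^k$. Take a nonzero element of degree a positive multiple of $x$, and write it as $t^jh$ with $h$ not divisible by $t$. Then $(t')^jh^k$ has the required properties.
\end{proof}

The hypotheses hold for $SL_a$ acting on $S^m\C^a$ with $a,m\ge3$, since a nonsingular form of degree at least three has finite stabilizer. They also hold for $SL_a^3$ acting on $(\C^a)^{\otimes3}$ with $a\ge3$, where the affine quotient has the expected dimension $a^3-3(a^2-1)\geq3$ (\cite{BRV}). This completes the proof of Corollary \ref{C:C}.

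\end{document}
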